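\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cp}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rto}{\dashrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}

\title{Invariant hypersurfaces for dominant rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a dominant rational self-map of a complex projective manifold, we show that the Kodaira dimension of a totally invariant irreducible hypersurface is at most the number of independent invariant rational functions. For a cohomologically hyperbolic birational map, every such hypersurface is uniruled or birationally Calabi--Yau. We also extend to all dimensions the bound of Diller, Jackson and Sommese on the arithmetic genus, under a condition that is automatic for algebraically stable surface maps. An example shows that stability alone does not suffice in dimension three.
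\end{abstract}
\maketitle

\section{Introduction}

A plane Cremona transformation that preserves a curve of high genus cannot have complicated dynamics. This principle goes back to Castelnuovo (see \cite{BPV}). Diller, Jackson and Sommese \cite[Theorem 1.1]{DJS} gave it a sharp form: if a birational surface map is algebraically stable and has dynamical degree larger than one, then its connected invariant curves have arithmetic genus at most one. Here we determine what becomes of the principle in arbitrary dimension, for maps that need not be invertible.

Let $X$ be a complex projective manifold of dimension $n\geq2$ and $f:X\rto X$ a dominant rational map. We call an irreducible hypersurface $S$ \emph{totally invariant} if $f(S)=S$ and $f$ maps no other irreducible hypersurface onto $S$. Hypersurfaces may be contracted to proper subvarieties of $S$, so for birational $f$ the condition is simply $f(S)=S$. The role of the genus is played by the Kodaira dimension $\kappa(S)$ of a desingularization of $S$.

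A product with an identity map shows that the size of the first dynamical degree no longer controls $\kappa(S)$. What matters is the transcendence degree $\delta(f)$ of the field of rational functions $y$ with $y\circ f=y$. It vanishes exactly when $f$ has a Zariski dense orbit \cite{AC}. It vanishes in particular when $f$ is \emph{cohomologically hyperbolic}, meaning that one of the dynamical degrees $\lambda_0,\dots,\lambda_n$ exceeds all the others. A birational surface map is cohomologically hyperbolic if and only if $\lambda_1>1$.

\begin{thm}\label{main}
Let $f$ be a dominant rational self-map of a complex projective manifold. Then every totally invariant irreducible hypersurface $S$ satisfies
$$
\kappa(S)\leq\delta(f).
$$
In particular, $\kappa(S)\leq0$ if $f$ has a Zariski dense orbit.
\end{thm}

Equality occurs for each value $0,\dots,n-1$, and total invariance cannot be weakened to $f(S)=S$ (Examples \ref{sharp} and \ref{total}). The borderline case $\kappa(S)=0$ is quite rigid. The next result is the counterpart of the invariant two form found in \cite[Theorem 1.2]{DJS}.

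\begin{thm}\label{main2}
Suppose that $\delta(f)=0$, and let $S_1,\dots,S_r$, $r\geq1$, be distinct totally invariant irreducible hypersurfaces with $\kappa(S_i)\geq0$. Then at least one of the following holds.
\begin{itemize}
\item $r=1$, and for some $m\geq 1$ there is a meromorphic $m$-canonical form $\eta$, with a pole of order $m$ along $S_1$ and no other poles, such that $f^*\eta=c\eta$ for a constant $c$.
\item $r\leq2$, and $X$ is birational to a product $Z\times\cp^1$ in which each $S_i$ is a rational section over $Z$.
\end{itemize}
The second case does not occur if $X$ is rationally connected.
\end{thm}

If $f$ is birational and cohomologically hyperbolic, we show further that an invariant $S$ that is not uniruled becomes, on a suitable model $X'$, a Calabi--Yau variety $S'$ with $K_{X'}+S'\sim_\Q0$ (Theorem \ref{cy}).

The arithmetic genus also counts singularities, so it depends on the model. For a possibly reducible hypersurface $D$, let $\Sigma(D)$ be the set where the pair $(X,D)$ fails to be canonical. It is a closed subset of the singular locus of $D$.

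\begin{thm}\label{main3}
Let $f$ be birational and cohomologically hyperbolic, and let $D$ be a hypersurface whose components are permuted by $f$. Suppose that $f$ contracts no hypersurface into $\Sigma(D)$. Then
$$
h^0(D,\omega_D)=h^{n-1}(D,\cO_D)\leq1,
$$
and $h^0(X,m(K_X+D))\leq1$ for all $m\geq1$.
\end{thm}

The condition on $\Sigma(D)$ holds for every pseudo-automorphism. By \cite[Theorem 3.1]{DJS} it holds for every algebraically stable birational surface map, so the case $n=2$ recovers their bound. One might hope that stability is enough in every dimension, but it is not.

\begin{thm}\label{main4}
For each $d\geq5$ there is a cohomologically hyperbolic birational map $f$ of $\cp^3$, with both $f$ and $f^{-1}$ algebraically stable, that preserves an irreducible surface $D$ of degree $d$. Here $h^0(D,\omega_D)=\binom{d-1}{3}>1$.
\end{thm}

In higher dimensions, Cantat \cite{Can} and Zhang \cite{Zha} bounded the \emph{number} of invariant hypersurfaces. The closest antecedent of Theorem \ref{main} is the inequality $\kappa(X)\leq\delta(f)$ of Nakayama and Zhang \cite{NZ} for the ambient manifold. We use their theorem in an essential way, although on $X$ itself it is vacuous in the main case of interest, where $X$ is uniruled. For birational maps of pairs there are related finiteness theorems of Fujino and Gongyo \cite{FG}. The idea of letting $f$ act on the adjoint class $K_X+S$ is that of Castelnuovo and of \cite{DJS}. The existence of good minimal models in all dimensions has recently been announced \cite{Ope,HJL}. It would shorten Sections \ref{adjoint} and \ref{zero}, but we do not use it.

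Section \ref{background} collects the results that we quote. Section \ref{adjoint}, which involves no dynamics, compares the pluricanonical forms of $S$ with the sections of multiples of $K_X+S$. Theorem \ref{main} is proved in Section \ref{invariant}, Theorem \ref{main2} and its Calabi--Yau refinement in Section \ref{zero}, and Theorems \ref{main3} and \ref{main4} in Section \ref{genus}.

\section{Background}\label{background}

\subsection{Divisors and forms}
A \emph{hypersurface} is a reduced effective divisor. We follow \cite{KM} for singularities of pairs and \cite{Nak} for the decomposition $M=P_\sigma(M)+N_\sigma(M)$ of a pseudo-effective divisor. Recall that the numerical dimension $\kappa_\sigma(M)$ vanishes if and only if $P_\sigma(M)\equiv0$. A projective manifold is uniruled if and only if its canonical class is not pseudo-effective \cite{BDPP}.

We view $V_m(D):=H^0(X,m(K_X+D))$ as a space of meromorphic $m$-canonical forms. For a nonzero such form $\eta$ and a prime divisor $G$ over $X$, put
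$$
a_G(\eta)=\ord_G\eta+m .
$$
Then $a_G(\eta)\geq0$ if $G$ is a component of $D$, and
\begin{equation}\label{canonical}
a_G(\eta)\geq m
\end{equation}
for every other $G$ whose center is not contained in $\Sigma(D)$. If $D$ is smooth, then $\Sigma(D)$ is empty. In this case, passing to the proper transform of $D$ on a higher smooth model changes neither $V_m(D)$ nor the pseudo-effectivity of $K_X+D$. Moreover, each component $S$ has a residue map $\res_S:V_m(D)\to H^0(S,mK_S)$, which kills $\eta$ exactly when $a_S(\eta)>0$.

\subsection{Rational maps}
Let $\pi:Y\rto X$ be a dominant map between projective manifolds of the same dimension. To each prime divisor $E$ over $Y$ correspond a prime divisor $G=\pi[E]$ over $X$ and an integer $e\geq1$ with $\ord_E\circ\pi^*=e\ord_G$ on $\C(X)$. The induced map $E\rto G$ is generically finite, and the ramification formula reads
\begin{equation}\label{ram}
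a_E(\pi^*\eta)=e\,a_G(\eta).
\end{equation}

Exceptional divisors over a manifold are uniruled. Hence if $S\subset X$ is not uniruled, every $E$ with $f[E]=S$ is a hypersurface in $X$. Total invariance of such an $S$ therefore says that $E=S$ is the only solution of $f[E]=S$. In particular it passes to iterates of $f$ and to other smooth models of $X$.

\begin{lem}\label{pullback}
Suppose that every irreducible hypersurface that $f$ maps onto a component of $D$ lies in $D$, and that $f$ maps no hypersurface into $\Sigma(D)$. Then $f^*$ is a linear automorphism of $V_m(D)$.
\end{lem}

\begin{proof}
Let $0\neq\eta\in V_m(D)$ and let $E\subset X$ be an irreducible hypersurface. If $f[E]$ is a component of $D$, then $E\subset D$ and $a_E(f^*\eta)\geq0$ by \eqref{ram}. Otherwise $a_E(f^*\eta)\geq m$ by \eqref{canonical} and \eqref{ram}. So $f^*\eta\in V_m(D)$. Finally, $f^*$ is injective.
\end{proof}

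If $y$ is invariant under $f^k$, then the symmetric functions of $y,\dots,y\circ f^{k-1}$ are invariant under $f$. Thus $\delta(f^k)=\delta(f)$.

\begin{thm}[{\cite[Theorem A]{NZ}}]\label{nz}
Let $g$ be a dominant rational self-map of a projective manifold $Y$. For each $m\geq1$, some power of $g^*$ acts on $H^0(Y,mK_Y)$ as a scalar. In particular $\kappa(Y)\leq\delta(g)$.
\end{thm}

For $L$ ample, let $d_i(j)=((f^j)^*L)^i\cdot L^{n-i}$, computed on a resolution of $f^j$. The dynamical degrees are $\lambda_i(f)=\lim_j d_i(j)^{1/j}$. If $\pi\circ f=g\circ\pi$ with $\pi$ dominant, the product formula of Dinh and Nguy\^en \cite{DN} states that $\lambda_p(f)=\max_i\lambda_i(g)\lambda_{p-i}(f|\pi)$, where the $\lambda_i(f|\pi)$ are the relative degrees. So if $f$ is cohomologically hyperbolic, each of the sequences $\lambda_i(g)$ and $\lambda_i(f|\pi)$ attains its maximum only once. This gives the following lemma, since in each excluded case one of the sequences is constant and has at least two terms.

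\begin{lem}\label{product}
A cohomologically hyperbolic map is not semiconjugate to the restriction of a projective linear map to a variety of positive dimension. In particular it has $\delta=0$. If it is birational, it preserves no fibration by curves.
\end{lem}

We also note that if $\pi:X\rto Z$ is a fibration by rational curves and $Z$ is not uniruled, then $\pi\circ f$ must be constant on the general fiber. Hence $\pi\circ f=g\circ\pi$ for some dominant $g:Z\rto Z$.

\subsection{Minimal models}
Every divisor contracted by the minimal model program of a klt or plt pair is uniruled \cite{Kaw}. We need three further facts. All varieties here are normal and projective.

\begin{itemize}
\item[(M1)] If $(X,\Delta)$ is klt and $K_X+\Delta$ is not pseudo-effective, then some run of the program ends with a Mori fiber space $g:X'\to Z$. That is, $(X',\Delta')$ is $\Q$-factorial and klt, $\dim Z<n$, the relative Picard number is one, and $-(K_{X'}+\Delta')$ is $g$-ample \cite[Corollary 1.3.3]{BCHM}.

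\item[(M2)] There is a rational $\eps_n\in(0,1)$ such that the following holds for every nonzero reduced $\Q$-Cartier divisor $B$ on a variety $Y$ of dimension at most $n$. If $(Y,(1-\eps_n)B)$ is log canonical, so is $(Y,B)$. If $(Y,tB)$ is log canonical, $K_Y+tB\equiv0$ and $t>1-\eps_n$, then $t=1$ \cite[Theorems 1.1 and 1.5]{HMX1}.

\item[(M3)] Let $S\subset X$ be a smooth irreducible hypersurface, and $h:X\to Z$ a surjective morphism with connected fibers and $h(S)=Z$. Suppose that $\kappa_\sigma(K_F+S|_F)=0$ for a very general fiber $F$. Then some run of the program over $Z$ ends with a plt pair $(X'',S'')$ such that $K_{X''}+S''$ is semiample over $Z$.
\end{itemize}

In (M3), the fiber has a good minimal model by \cite{Gon}. One then exists over an open subset of $Z$ by \cite[Theorem 1.2]{HMX2}, and the statement follows from \cite[Theorem 1.1 and Corollary 2.9]{HX}.

\section{Adjoint systems}\label{adjoint}

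In this section $S\subset X$ is a smooth, nonempty, possibly disconnected hypersurface, $s$ is the section of $\cO(S)$ defining it, and $M=K_X+S$.

\begin{prop}\label{extension}
If $K_X+(1-\eps)S$ is pseudo-effective for some $\eps>0$, then $\res:V_m(S)\to H^0(S,mK_S)$ is surjective for all $m\geq2$.
\end{prop}

This is a variant of the extension theorem of Demailly, Hacon and P\u aun \cite{DHP}, with a positive current in place of their effective divisor. Cao and P\u aun \cite{CP} have recently proved an extension theorem for dlt pairs under a hypothesis of the same kind. We claim no novelty for the proposition, but we prove it in the form we need. The argument combines the choice of weights in \cite{DHP} with P\u aun's version \cite{Pau} of Siu's induction.

We may assume that $\eps\in(0,1)$ is rational. Metrics on line bundles are written locally as $e^{-\varphi}$, and we call $\varphi$ a \emph{weight}. Plurisubharmonic (psh) weights are not identically $-\infty$. An integrand $|u|^2e^{-\psi}$ is taken to be zero where $u=0$.

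\begin{lem}\label{ot}
Let $\psi,\chi$ be psh weights on a line bundle $N$ such that $\chi=\tau+b\log|s|^2$, with $\tau$ psh and $b\geq\eps$. Put $\varphi=\log(e^\psi+e^\chi)$ and $c=\eps/2b$. Then every $u\in H^0(S,K_S+N)$ with $I:=\int_S|u|^2e^{-\psi}<\infty$ extends to a section $U\in H^0(X,M+N)$ with
\begin{equation}\label{otest}
\int_X\frac{|U|^2}{|s|^2}\,e^{-\varphi+c(\chi-\varphi)}\leq C_\eps I,
\end{equation}
where $C_\eps$ depends only on $\eps$.
\end{lem}

\begin{proof}
We use the following case of the Ohsawa--Takegoshi theorem \cite[Theorem 4.1]{Dem}. Let $s$ be a holomorphic function on a Stein manifold, with $ds\neq0$ along $S=\{s=0\}$. Let $\phi,\rho$ be smooth functions such that $\phi$ and $\phi-\eps\rho$ are psh and $t:=|s|^2e^{-\rho}\leq e^{-2/\eps}$. Then every holomorphic top form $u$ on $S$ is the residue of a form $U/s$, with $U$ holomorphic and
$$
\int\frac{|U|^2e^{-\phi}}{|s|^2(\log t)^2}\leq C\int_S|u|^2e^{-\phi},
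$$
provided the right side is finite. The constant $C$ is absolute.

Choose a union $H$ of smooth very ample divisors such that $N$ and $\cO(S)$ are trivial on the affine manifold $\Omega=X\setminus H$. We take each component of $H$ to pass through a point outside $S$ at which $\tau>-\infty$. On a Stein domain $\Omega'\Subset\Omega$, choose smooth psh functions $\psi_k\downarrow\psi$ and $\tau_k\downarrow\tau$, and set
$$
\varphi_k=\log\big(e^{\psi_k}+(|s|^2+1/k)^be^{\tau_k}\big),\qquad
\rho=\frac{\varphi_k-\tau_k}{b}+\frac2\eps .
$$
The functions $\varphi_k$ are smooth and psh, and decrease to $\varphi$. Since $b\geq\eps$, the function $\varphi_k-\eps\rho=(1-\eps/b)\varphi_k+(\eps/b)\tau_k-2$ is psh. Moreover
$$
e^{-2/\eps}e^{(\chi-\varphi_k)/b}\leq t\leq e^{-2/\eps}.
$$
As $t^{\eps/2}(\log t)^2$ is bounded on $(0,1)$, we obtain extensions $U_k$ that satisfy \eqref{otest} on $\Omega'$ with $\varphi_k$ in place of $\varphi$.

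In particular the integrals of $|U_k|^2e^{c\tau}$ over a compact set are bounded. A small positive power of $e^{-\tau}$ is integrable there, so by H\"older's inequality the $U_k$ are locally bounded in $L^q$ for some $q>0$. Hence they form a normal family. Letting $k\to\infty$, and then letting $\Omega'$ exhaust $\Omega$, we get by Fatou's lemma an extension $U$ on $\Omega$ satisfying \eqref{otest}.

It remains to extend $U$ across $H$, and it is enough to do so at smooth points of $H$ outside $S$. Take local trivializations and coordinates $(z,w)$ with $H=\{z=0\}$. Since $\varphi$ is bounded above, $|U|^2e^{c\tau}$ is locally integrable. For almost every $w$, it is integrable in $z$, and also $\tau(0,w)>-\infty$. Fix such a $w$. The function $\tau(\cdot,w)$ has Lelong number zero at $0$, so $e^{-c\tau}$ is integrable near $z=0$. Thus $U(\cdot,w)$ is integrable and has at most a simple pole. Now $v=|zU|^2e^{c\tau}$ is subharmonic in $z$, and $v/|z|^2$ is integrable. The submean inequality forces $v(0)=0$, so there is no pole. The negative Laurent coefficients of $U$ therefore vanish for almost every $w$, and hence identically.
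\end{proof}

\begin{proof}[Proof of Proposition \ref{extension}]
By hypothesis $M$ has a weight $\chi_0=\tau_0+\eps\log|s|^2$ with $\tau_0$ psh. Fix $0\neq u\in H^0(S,mK_S)$. Choose an ample $A$, with a smooth psh weight $\varphi_A$, such that for $0\leq l<m$ the bundle $lM+A$ is generated by finitely many sections $\sigma_{l,i}$.

For each $p=km+l\geq1$ we construct sections $U_{p,i}$ of $pM+A$ extending $u^k\sigma_{l,i}|_S$. Begin with $U_{1,i}=\sigma_{1,i}$. Given the $U_{p,i}$, put
$$
\psi_p=\log\sum_i|U_{p,i}|^2,\qquad \chi_p=p\chi_0+\varphi_A,\qquad
\varphi_p=\log(e^{\psi_p}+e^{\chi_p}).
$$
Consider the integrals over $S$, with weight $\psi_p$, of the sections to be extended at stage $p+1$. The factor $|u|^{2k}$ cancels, so they are bounded independently of $p$. Lemma \ref{ot} with $b=p\eps$ provides the $U_{p+1,i}$. Since $\chi_p\leq\varphi_p$ and $e^{\chi_0}/|s|^2$ is integrable, we find
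$$
\int_X\frac{e^{\psi_{p+1}}+e^{\chi_{p+1}}}{|s|^2}\,
e^{-\varphi_p+(\chi_p-\varphi_p)/2p}\leq C
$$
with $C$ independent of $p$.

Fix a smooth volume form $dV$ of mass one and a smooth metric on $\cO(S)$ with $|s|\leq1$. Together with $\varphi_A$, these let us regard all weights as functions on $X$. The last inequality gives
$$
\int_X\exp\Big(\varphi_{p+1}-\big(1+\tfrac1{2p}\big)\varphi_p+\tfrac12\chi_0\Big)\,dV\leq C.
$$
By Jensen's inequality, the means $\mu_p=\int\varphi_p\,dV$ satisfy $\mu_{p+1}\leq(1+\frac1{2p})\mu_p+C'$ for some $C'>0$. By induction, $\mu_p\leq p\max(\mu_1,2C')$. The functions $\varphi_p/p$ are $\omega$-psh for a single K\"ahler form $\omega$, so they are uniformly bounded above.

The upper semicontinuous regularization $\varphi_\infty$ of $\limsup_k\varphi_{km}/km$ is therefore a psh weight on $M$. By construction $\varphi_\infty\geq\frac1m\log|u|^2$ on $S$, whence
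$$
\int_S|u|^2e^{-(m-1)\varphi_\infty}\leq\int_S|u|^{2/m}<\infty .
$$
Lemma \ref{ot}, with $\psi=(m-1)\varphi_\infty$ and $\chi=(m-1)\chi_0$, now extends $u$.
\end{proof}

When the hypothesis of Proposition \ref{extension} fails, we use a Mori fiber space instead. This way of exploiting the pseudo-effective threshold also appears in \cite[Section 8]{DHP}.

\begin{prop}\label{cases}
Suppose that none of the components $S_1,\dots,S_r$ of $S$ is uniruled. Then at least one of the following holds.
\begin{itemize}
\item[(A)] $K_X+(1-\eps)S$ is pseudo-effective for some $\eps>0$.
\item[(B)] $r=1$, $M$ is pseudo-effective, $\kappa(S)\leq\kappa(X,M)$, and $\res_S$ is injective on every $V_m(S)$.
\item[(C)] $r\leq2$, and there is a fibration $X\rto Z$ by rational curves that maps each $S_i$ birationally onto $Z$.
\end{itemize}
\end{prop}

\begin{proof}
Assume that (A) fails. We first find a Mori fiber space $g:X'\to Z$ on which $-(K_{X'}+S')$ is $g$-nef, where $S'$ is the image of $S$. No $S_i$ is contracted along the way, since none is uniruled. On such a space, every effective divisor is $g$-ample or numerically trivial over $Z$, and $-K_{X'}$ is $g$-ample.

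If $M$ is not pseudo-effective, apply (M1) to a klt boundary $\Delta\sim_\Q S+A$ with $A$ small and ample. Then $-(K_{X'}+S')$ is $g$-ample. If $M$ is pseudo-effective, apply (M1) to $\Delta=(1-\eps_n)S$. Now $K_{X'}+S'$ is pseudo-effective and hence $g$-nef, so $K_{X'}+tS'\equiv_Z0$ for some $t\in(1-\eps_n,1]$. Applying (M2) first to $X'$ and then to a general fiber gives $t=1$.

We claim that if $-(K_{X'}+S_i')$ is $g$-ample, then the general fiber $F$ is $\cp^1$ and $S_i'\cdot F=1$. Let $T$ be the normalization of $S_i'$. By adjunction, $(K_{X'}+S_i')|_T=K_T+\Theta$ with $\Theta\geq0$. Suppose that $T\to g(T)$ has fibers of positive dimension. General complete intersection curves in these fibers sweep out a dense subset of $T$, lie in its smooth locus, and have negative degree against $K_T$. Then $T$ is uniruled by \cite{MM}, a contradiction. So $\dim Z=n-1$, $F\cong\cp^1$, and $0<S_i'\cdot F<-K_{X'}\cdot F=2$, as claimed.

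The claim rules out $S_i'\equiv_Z0$, so every $S_i'$ is $g$-ample. Consequently, if $r\geq2$ or if $M$ is not pseudo-effective, the claim applies to every $i$. Then $r=S'\cdot F\leq2$, and (C) holds.

There remains the case where $r=1$, $M$ is pseudo-effective, and $K_{X'}+S'\equiv_Z0$. The kernel of $\res_S$ is $H^0(X,mM-S)$, which vanishes because (A) fails. Replace $X$ by a smooth model that dominates $X'$ and on which $S$ is still smooth. On a very general fiber of $X\to Z$, the divisor $M$ is pseudo-effective and numerically equivalent to a divisor exceptional over the fiber of $g$. So it has numerical dimension zero there, and (M3) gives a model $(X'',S'')$, on which $S$ survives. We have $K_{X''}+S''\sim_\Q h^*N$ for a fibration $h:X''\to Z''$ with $Z''$ birational over $Z$. The normalization $T$ of $S''$ maps onto $Z''$. Iitaka dimension is preserved by surjective pullback, so adjunction gives
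$$
\kappa(X,M)=\kappa(Z'',N)=\kappa(T,K_T+\Theta)\geq\kappa(S),
$$
where again $\Theta\geq0$. This is (B).
\end{proof}

\section{Invariant hypersurfaces}\label{invariant}

We now prove a logarithmic version of Theorem \ref{nz}. Either the forms in $V_m(S)$ are determined by their residues, or their poles can be removed on a cover to which $f$ lifts.

\begin{prop}\label{finite}
Let $S$ be a smooth hypersurface whose components $S_1,\dots,S_r$ are totally invariant and have $\kappa(S_i)\geq0$. Suppose that (A) or (B) holds. Then for each $m$, some iterate of $f$ fixes all quotients of nonzero elements of $V_m(S)$. In particular $\kappa(X,K_X+S)\leq\delta(f)$.
\end{prop}

\begin{proof}
By Lemma \ref{pullback}, $f^*$ acts on $V_m=V_m(S)$. If $e_i$ is the ramification index of $f$ along $S_i$, then
$$
\res_{S_i}f^*\eta=e_i^m\,(f|_{S_i})^*\res_{S_i}\eta .
$$
So if some $\res_{S_i}$ is injective on every $V_m$, the result follows from Theorem \ref{nz} applied to $f|_{S_i}$. This covers (B).

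We may thus assume that (A) holds and that each $\res_{S_i}$ kills some nonzero form. The product $\xi$ of these forms has $a_{S_i}(\xi)>0$ for all $i$. By Proposition \ref{extension} and the assumption $\kappa(S_i)\geq0$, there is also a form $\xi'$ with $a_{S_i}(\xi')=0$ for all $i$. After taking powers, both lie in the same $V_k$. Fix $m$ with $V_m\neq0$, put $l=2k+m$, and let
$$
W=\{\eta\in V_l:\res_{S_i}\eta=0\text{ for all }i\}.
$$
This space is $f^*$-invariant and contains $\xi^2V_m$ and $\xi\xi'V_m$. It suffices to show that a power of $f^*$ is scalar on $W$.

Forms in $W$ have poles of order at most $l-1$, so $\int_X|\eta|^{2/l}$ is finite. It is a continuous homogeneous function on $W$, positive away from zero, and is preserved by $(\deg f)^{-l/2}f^*$, where $\deg f$ is the topological degree. This operator therefore generates a bounded group, and $f^*|_W$ is diagonalizable.

Fix $i$. The function $a_{S_i}$ takes finitely many values on $W\setminus\{0\}$. It takes at least two, since $a_{S_i}(\xi^2)\neq a_{S_i}(\xi\xi')$. The forms on which it is maximal make up, with zero, a proper subspace, which is invariant by \eqref{ram}. Choose one eigenform inside this subspace and one outside. Their quotient is a rational function $y_i$ with
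$$
\ord_{S_i}y_i\neq0,\qquad y_i\circ f=\beta_iy_i,\quad\beta_i\in\C^* .
$$

Let $q>l$ be a prime dividing none of the integers $\ord_{S_i}y_i$. Let $\pi:\hat X\to X$ be a smooth projective model of the field $\C(X)(y_1^{1/q},\dots,y_r^{1/q})$. Any extension of $f^*:\C(X)\to\C(X)$ to an algebraic closure sends $y_i^{1/q}$ to a constant multiple of itself. Hence $f$ lifts to a dominant map $\hat f:\hat X\rto\hat X$.

Let $0\neq\eta\in W$ and let $E\subset\hat X$ be an irreducible hypersurface. If $\pi[E]=S_i$, then $q$ divides $\ord_E\pi^*y_i=e\ord_{S_i}y_i$, so $q$ divides $e$. By \eqref{ram}, $a_E(\pi^*\eta)\geq q>l$. For every other $E$ we have $a_E(\pi^*\eta)\geq l$ by \eqref{canonical} and \eqref{ram}. Thus $\pi^*W\subset H^0(\hat X,lK_{\hat X})$, and Theorem \ref{nz} applied to $\hat f$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\kappa(S)\geq0$. Then $S$ is not uniruled, and after blowing up we may assume that it is smooth. Apply Proposition \ref{cases}. In case (A) we have $\kappa(S)\leq\kappa(X,K_X+S)$ by Proposition \ref{extension}, and in case (B) this is part of the statement. In both cases Proposition \ref{finite} gives $\kappa(S)\leq\delta(f)$. In case (C), $Z$ is birational to $S$, so it is not uniruled and $f$ descends to a map $g:Z\rto Z$. Theorem \ref{nz} gives $\kappa(S)=\kappa(Z)\leq\delta(g)\leq\delta(f)$.
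\end{proof}

\begin{eg}\label{sharp}
Let $Y$ be of general type and dimension $k\leq n-1$ (a point if $k=0$), and let $T$ be an abelian variety of dimension $n-1-k$. Define $f(y,t,z)=(y,2t,z^4)$ on $Y\times T\times\cp^1$. The map on $T\times\cp^1$ has $\lambda_i=4^i$ and so has no nonconstant invariant function. Hence $\delta(f)=k$. This is the Kodaira dimension of the totally invariant hypersurface $\{z=0\}$.
\end{eg}

\begin{eg}\label{total}
Let $\{h=0\}$ be an affine plane curve of any genus, with $h(0,0)=1$. The map $f(x,y)=(x+xh,\,y+2yh)$ fixes it pointwise. At the origin $f$ has multipliers $2$ and $3$, so it is locally conjugate to $(2x,3y)$ by Poincar\'e's theorem. This linear map fixes no nonconstant meromorphic germ, so $\delta(f)=0$.
\end{eg}

\section{Kodaira dimension 0}\label{zero}

\begin{proof}[Proof of Theorem \ref{main2}]
Blow up until $S=\sum S_i$ is smooth, and apply Proposition \ref{cases}. In case (C), the generic fiber is a curve of genus zero with a rational point, which gives the second alternative. Since $Z$ then has positive dimension and is not uniruled, $X$ is not rationally connected.

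In cases (A) and (B), Proposition \ref{finite} gives $\dim V_m(S)\leq1$ for all $m$. In case (A), $V_m(S)$ surjects onto $\bigoplus_iH^0(S_i,mK_{S_i})$, and every summand is nonzero for suitable $m\geq2$. Hence $r=1$. In case (B), $r=1$ and some $V_m(S)$ is nonzero. In either case some $V_m(S)$ is spanned by a form $\eta$ with nonzero residue, and $f^*\eta$ is a multiple of $\eta$ by Lemma \ref{pullback}. On the original manifold, too, the polar divisor of $\eta$ is $mS_1$.
\end{proof}

For cohomologically hyperbolic birational maps we can control the numerical class of $K_X+S$ as well as its sections. On surfaces this is done in \cite{DJS} by intersecting with the leading eigenclasses of $f^*$ and $f_*$. We use instead inequalities between mixed degrees, in the spirit of Xie \cite{Xie}.

\begin{prop}\label{numerical}
Let $f$ be birational and cohomologically hyperbolic, and $S$ a smooth irreducible invariant hypersurface. If $M=K_X+S$ is pseudo-effective, then $\kappa_\sigma(M)=0$.
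\end{prop}

\begin{proof}
Fix $L$ ample, and suppose for a contradiction that $\gamma:=P_\sigma(M)\cdot L^{n-1}>0$. Let $\lambda_p$ be the largest dynamical degree, and choose $\rho>1$ with $\rho^{|i-p|}\lambda_i\leq\lambda_p$ for all $i$.

Given $j\geq1$, let $\Gamma\to X$ be a smooth model resolving $f^j$ and $f^{-j}$. On $\Gamma$, write $M$ and $L$ for the pullbacks of these divisors, and $L_\pm$ for the nef and big divisors $(f^{\pm j})^*L$. If $S_\Gamma$ is the proper transform of $S$, then $K_\Gamma+S_\Gamma-M$ is effective. Both morphisms $f^{\pm j}:\Gamma\to X$ push $K_\Gamma+S_\Gamma$ forward to $M$. Hence $M\cdot L_\pm^{n-1}\leq M\cdot L^{n-1}$.

Choose a rational $t>0$ with $tL\cdot L_\pm^{n-1}\leq1$. Take $k$ large and divisible, blow up $\Gamma$ further to resolve $|k(M+tL)|$, and let $kQ$ be the free part of this system. On $X$ the fixed parts, divided by $k$, tend to $N_\sigma(M+tL)\leq N_\sigma(M)$. So we can arrange that the nef class $Q$ satisfies
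$$
Q\cdot L^{n-1}\geq\gamma/2,\qquad Q\cdot L_\pm^{n-1}\leq M\cdot L^{n-1}+1 .
$$
Since $L_\pm^n=L^n$, Siu's inequality \cite[Theorem 2.2.15]{Laz} gives a constant $c$, independent of $j$, such that both classes $cL_\pm-Q$ are pseudo-effective.

Put $P=L+\rho^jQ$. Intersection numbers of nef classes are monotone for the pseudo-effective order. Therefore, with $c'$ independent of $j$,
\begin{align*}
L_+^p\cdot P^{n-p}&\leq L_+^p\cdot(L+c\rho^jL_+)^{n-p}\leq c'\sum_{i\geq p}\rho^{(i-p)j}d_i(j),\\
P^p\cdot L_-^{n-p}&\leq(L+c\rho^jL_-)^p\cdot L_-^{n-p}\leq c'\sum_{i\leq p}\rho^{(p-i)j}d_i(j).
\end{align*}
Both right sides are at most $\lambda_p^je^{o(j)}$. The reverse Khovanskii--Teissier inequality for nef classes (see \cite{JL}) states that
$$
(P^n)\,(L_+^p\cdot L_-^{n-p})\leq\binom np\,(L_+^p\cdot P^{n-p})\,(P^p\cdot L_-^{n-p}).
$$
As $L_+^p\cdot L_-^{n-p}=d_p(2j)=\lambda_p^{2j}e^{o(j)}$, we get $P^n\leq e^{o(j)}$. But $P^n\geq\rho^jQ\cdot L^{n-1}\geq\rho^j\gamma/2$, a contradiction for large $j$. So $\gamma=0$, and the pseudo-effective class $P_\sigma(M)$ vanishes.
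\end{proof}

\begin{thm}\label{cy}
Let $f$ be birational and cohomologically hyperbolic, and $S$ an invariant irreducible hypersurface that is not uniruled. Then $X$ is uniruled, and there is a birational map $X\rto X'$ taking $S$ birationally to a divisor $S'$ such that $(X',S')$ is plt and $K_{X'}+S'\sim_\Q0$. The variety $S'$ has canonical singularities, and $K_{S'}\sim_\Q0$.
\end{thm}

\begin{proof}
We may assume that $S$ is smooth. In case (C) of Proposition \ref{cases}, $f$ would preserve a fibration by curves, contrary to Lemma \ref{product}. So $K_X+S$ is pseudo-effective, and Proposition \ref{numerical} lets us apply (M3) with $Z$ a point. This gives $(X',S')$, and $S$ is not contracted because it is not uniruled. As $K_{X'}\equiv-S'$, the class $K_X$ is not pseudo-effective, and $X$ is uniruled.

Since the pair is plt, $S'$ is normal, and $K_{S'}+\Theta\sim_\Q0$ with $\Theta\geq0$. On a resolution $\mu:\tilde S\to S'$ write
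$$
K_{\tilde S}=\mu^*(K_{S'}+\Theta)+E_+-E_-,
$$
where $E_\pm$ are effective without common components. Then $E_+$ is exceptional and $\mu_*E_-=\Theta$. Because $S$ is not uniruled, $E_+-E_-$ is pseudo-effective. The only closed positive current in the class of an effective exceptional divisor is that divisor itself. Hence $E_-\leq E_+$, which means $E_-=0$. So $\Theta=0$ and $S'$ is canonical.
\end{proof}

\section{The arithmetic genus of an invariant hypersurface}\label{genus}

\begin{proof}[Proof of Theorem \ref{main3}]
By Lemma \ref{pullback}, the rational map defined by $V_m(D)$ semiconjugates $f$ to a linear map. Lemma \ref{product} then gives $\dim V_m(D)\leq1$. In the exact sequence
$$
H^{n-1}(X,\cO_X)\to H^{n-1}(D,\cO_D)\to H^n(X,\cO(-D)),
$$
the last term is dual to $V_1(D)$. It remains to show that the first arrow vanishes.

Let $\tilde D$ be the disjoint union of desingularizations of the components of $D$. We claim that every holomorphic $(n-1)$-form $\alpha$ on $X$ pulls back to zero on $\tilde D$. This is clear if all the components are uniruled. If one is not, then Theorem \ref{cy}, applied to an iterate, shows that $X$ is uniruled. The base of the maximal rationally connected fibration of $X$ is not uniruled \cite{GHS}. If the fibers were curves, $f$ would thus preserve the fibration, contrary to Lemma \ref{product}. So a general fiber $F$ has dimension at least two. Then $\Omega_X^{n-1}|_F$ has a filtration whose quotients are sums of bundles $\Omega_F^k$ with $k\geq1$. These have no sections, because $F$ is rationally connected. Hence $\alpha=0$, and the claim follows.

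Every element of $H^{n-1}(X,\cO_X)$ is the image of a class $[\bar\alpha]\in H^{n-1}(X,\C)$ with $\alpha$ holomorphic. By \cite[Proposition 8.2.7]{Del}, the pullbacks from $H^{n-1}(X,\C)$ to $H^{n-1}(D,\C)$ and to $H^{n-1}(\tilde D,\C)$ have the same kernel. Therefore $[\bar\alpha]$ vanishes in $H^{n-1}(D,\C)$, and so also in $H^{n-1}(D,\cO_D)$.
\end{proof}

We end with the counterexample. On $\cp^3$, algebraic stability means that the algebraic degree of $f^j$ is the $j$th power of that of $f$ for all $j\geq1$.

\begin{proof}[Proof of Theorem \ref{main4}]
In coordinates $[x:y:z:w]$, let $D=\{xyz^{d-2}=w^d\}$ and $H=\{x=0\}$. The maps
\begin{align*}
\Phi&=[\,xyz^{d-2}-w^d:y^d:y^{d-1}z:y^{d-1}w\,],\\
\Phi^{-1}&=[\,xy^{d-1}+w^d:y^2z^{d-2}:yz^{d-1}:yz^{d-2}w\,]
\end{align*}
are mutually inverse automorphisms of $\{yz\neq0\}$, and $\Phi(D)=H$. The map $\Phi^{-1}$ contracts both $\{y=0\}$ and $\{z=0\}$ to $o=[1:0:0:0]$. The involution $\iota$ exchanging $x$ and $y$ preserves $D$, and $\Phi\iota$ is holomorphic at $o$. Let $\beta(x,y,z)=(x,y+x^2,z+y^2)$ in the chart $w=1$. This map preserves $H$ and has degree two, while its inverse has degree four. Let $\mathcal A$ be the vector space of linear maps $A:\C^4\to\C^4$ with $x\circ A\in\C x$. For invertible $A_1,A_2\in\mathcal A$, the birational map
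$$
f=\Phi^{-1}\circ A_2\circ\beta\circ A_1\circ(\Phi\iota)
$$
preserves $D$.

The degree of $f^j$ is $(2d^2)^j$ unless the general point of some hypersurface, followed through the factors one at a time, reaches a point of indeterminacy. Such a hypersurface must first be contracted by one of $\Phi\iota$, $\beta$, $\Phi^{-1}$, and its image is then one of finitely many subvarieties that do not depend on $A_1,A_2$. Choose a point in each. It suffices to show that these points can be followed indefinitely. If the contracting factor is $\Phi\iota$ or $\beta$, the next factor is $A_1$ or $A_2$. If it is $\Phi^{-1}$, the point is $o$, which passes through $\Phi\iota$ and then arrives at $A_1$.

The condition that the chosen points can be followed for $N$ steps, avoiding points of indeterminacy and the kernels of the $A_i$, is Zariski open in $\mathcal A^2$. It is satisfied when $A_1$ and $A_2$ have rank one, with image a general point $q\in H$ and with general kernels. Indeed, $\beta$ and $\Phi^{-1}$ are holomorphic at $q$, the map $\Phi\iota$ is holomorphic at the general point $\Phi^{-1}(q)$ of $D$, and the kernels have only finitely many points to avoid. Hence the condition holds for all $N$ when $(A_1,A_2)$ is very general.

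The same reasoning applies to
$$
\iota f^{-1}\iota=\Phi^{-1}\circ A_1^{-1}\circ\beta^{-1}\circ A_2^{-1}\circ(\Phi\iota).
$$
So for very general $(A_1,A_2)$, the maps $f^j$ and $f^{-j}$ have degrees $(2d^2)^j$ and $(4d^2)^j$. Both $f$ and $f^{-1}$ are thus algebraically stable. Since $\lambda_2(f)=\lambda_1(f^{-1})$, the dynamical degrees of $f$ are $1,2d^2,4d^2,1$, and $f$ is cohomologically hyperbolic.
\end{proof}

\end{document}
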